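\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bvar}{\boldsymbol\varepsilon}
\newcommand{\bbf}{\boldsymbol f}
\newcommand{\cM}{{\cal M}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eE}{\mathbb E}
\newcommand{\eR}{\mathbb R}
\newcommand{\eZ}{\mathbb Z}
\newcommand{\eH}{\mathbb H}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf\large A Short Proof of Covariance Concentration for Sub-Gaussian Functional Linear Processes}
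\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite sample theory of Fang, Guo and Qiao for high-dimensional functional time series rests on a concentration inequality for sample (cross-)(auto)covariances, in which serial dependence enters through spectral stability measures. We give a short, self-contained proof of this inequality. The estimation error is written as a weighted average of two kinds of variables: inner products of independent sub-Gaussian vectors, and sums of independent scalar products. Both lie in one convex set, defined by a bound on the moment generating function. The proof needs no Hanson--Wright inequality, coefficient matrix, Karhunen--Lo\`eve expansion or polarization. It gives explicit constants and allows the scores of an innovation to be dependent. The companion bound in Hilbert--Schmidt norm follows from one more use of convexity.
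\end{abstract}

\section{Introduction}

Regularized estimation for a large panel of serially dependent curves requires exponential bounds on sample covariances, with constants free of the number of curves and of their small eigenvalues. \cite{fang2020}, henceforth FGQ, provide such bounds for functional linear processes with sub-Gaussian errors. Their Theorem~1 is the basic probabilistic result from which their elementwise bounds, principal component bounds and regression rates are derived. It is the theorem that we prove here. All numbered references to FGQ are to the arXiv version.

The original proof expands each innovation in its Karhunen--Lo\`eve basis and truncates both this expansion and the moving average. It applies the Hanson--Wright inequality to the resulting quadratic form, and then removes the two truncations while tracking the spectral density. Cross-covariances and nonzero lags are reached by two polarizations. Eleven lemmas support the argument, in addition to the Hanson--Wright inequality itself.

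Most of this can be avoided, because the desired bound involves no matrix. A lag-$h$ sample cross-covariance, evaluated in two fixed directions, is a multiple of the inner product of two vectors in $\eR^{n-h}$. Each vector is a sum of independent contributions, one for each innovation time. Working with these contributions has three advantages.
\begin{itemize}
\item First, every partial sum of them is sub-Gaussian in $\eR^{n-h}$, with a scalar variance proxy supplied by the stability measure. No operator norm, Frobenius norm or singular value has to be computed.
\item Second, the products of contributions from the same time can be regrouped by moving average lag. Each group is a sum of independent scalars, and stationarity makes the weights of the groups add up to at most one. The internal structure of an innovation is never examined.
\item Third, one identity, (\ref{eq.identity}) below, covers autocovariances and cross-covariances at every lag. The only limit is taken by Fatou's lemma, with a bound that does not depend on the truncation.
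\end{itemize}

{\bf Literature review}. Spectral stability bounds for sample covariances are due to \cite{basu2015} for Gaussian vector series and to \cite{guo2020} for Gaussian functional series. \cite{sun2018} treat vector linear processes whose noise has independent coordinates. These works rely on the Hanson--Wright inequality, as does the later theory of \cite{chang2020}. \cite{li2025} cover nonlinear functional series through different dependence measures.

The shortest proof of the Hanson--Wright inequality known to us is that of \cite{ziemann2025}. It replaces the coordinates by Gaussian ones in turn, diagonalizes the off-diagonal part of the matrix, and bounds the diagonal part by a moment expansion. Using it in FGQ would leave their reduction to independent coordinates in place; see Remark~\ref{rm.scores}. The Hilbert space version of \cite{chen2021} concerns forms $\sum a_{ij}\langle X_i,X_j\rangle$ with scalar coefficients, and its two-sided statement has an additional Bernstein condition.

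The closest argument to ours is that of \cite{rudelson2013}. From it we take the separation of diagonal terms and the averaging over subsets, which goes back to \cite{bourgain1999}. \cite{park2022} adapt these devices to bilinear forms in independent scalar pairs. The Gaussian integration in Lemma~\ref{lm.members} is the one used by \cite{hsu2012}, and the variance bound (\ref{eq.toeplitz}) appears in \cite{basu2015}. Our contribution is to apply these devices to the time contributions and to regroup the diagonal by lag, which removes both the reduction to a quadratic form and the matrix analysis of that form.

{\bf Outline}. Section~\ref{sec.theory} gives the setting and the results, and Section~\ref{sec.discuss} comments on their scope. The appendix contains the complete proofs.

{\bf Notation}. We write $x\cdot y$ and $|x|$ for the Euclidean inner product and norm. Let $\eH_1$ and $\eH_2$ be real separable Hilbert spaces: spaces of square integrable functions for functional series, and $\eR$ for scalar series. For $\bPhi$ in $\eH_1^p$ or $\eH_2^d$, $\|\bPhi\|_0$ counts its nonzero components. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\cS}$, and $(f\otimes g)(x)=\langle g,x\rangle f$.

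\section{Finite sample theory}\label{sec.theory}

\subsection{Linear processes with sub-Gaussian innovations}

Consider series with values in $\eH_1^p$ and $\eH_2^d$ of the form
\[
\bX_t=\sum_{l\ge0}\bA_l(\bvar_{t-l}),\qquad
\bY_t=\sum_{l\ge0}\bB_l(\widetilde\bvar_{t-l}),\qquad t\in\eZ,
\]
where the innovations lie in real separable Hilbert spaces and $\bA_l,\bB_l$ are bounded linear operators. We set $\bA_l=0$ and $\bB_l=0$ for $l<0$.

\begin{condition}\label{con.model}
(i) The pairs $(\bvar_s,\widetilde\bvar_s)$, $s\in\eZ$, are independent, centered and square integrable, with a joint covariance operator that does not depend on $s$.
(ii) For some $\alpha\ge1$, every $s$ and every $x$,
\[
\eE\exp\langle x,\bvar_s\rangle\le\exp\{\alpha^2\var\langle x,\bvar_s\rangle/2\},
\]
and the same holds for $\widetilde\bvar_s$.
(iii) $\sum_l(\|\bA_l\|+\|\bB_l\|)<\infty$.
\end{condition}

The processes of FGQ satisfy this condition. Their innovations are i.i.d.\ over time, with independent components that each obey the inequality in (ii) (their Definition~3, with $\Sigma_0$ the covariance operator of the component). Multiplying over components gives (ii). Their Condition~4 gives square integrability. Their Condition~3 gives (iii), since the operator norm is at most $\sqrt p$ times their matrix $\ell_\infty$ norm. The relation between $\bvar_s$ and $\widetilde\bvar_s$ is discussed in Remark~\ref{rm.joint}.

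\subsection{Stability measures}

Under Condition~\ref{con.model}, the two series converge in mean square and are jointly weakly stationary. The operators $\bSigma_h^{X,Y}=\eE(\bX_t\otimes\bY_{t+h})$ are summable in norm over $h\in\eZ$. Put $\bbf_\theta^{X,Y}=(2\pi)^{-1}\sum_h\bSigma_h^{X,Y}e^{-ih\theta}$, and abbreviate the superscript $X,X$ to $X$. The stability measures of \cite{guo2020} and FGQ are
\[
\cM_k^X=2\pi\esssup_{\theta,\,\|\bPhi\|_0\le k}
\frac{\langle\bPhi,\bbf_\theta^X(\bPhi)\rangle}{\langle\bPhi,\bSigma_0^X(\bPhi)\rangle},
\]
its analog $\cM_k^Y$, and
\[
\cM_{k_1,k_2}^{X,Y}=2\pi\esssup_{\theta,\,\|\bPhi_1\|_0\le k_1,\,\|\bPhi_2\|_0\le k_2}
\frac{|\langle\bPhi_1,\bbf_\theta^{X,Y}(\bPhi_2)\rangle|}
{\langle\bPhi_1,\bSigma_0^X(\bPhi_1)\rangle^{1/2}\langle\bPhi_2,\bSigma_0^Y(\bPhi_2)\rangle^{1/2}}.
\]
Here $\theta\in[-\pi,\pi]$, and only directions with positive denominators are considered.

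\subsection{Concentration of sample (cross-)(auto)covariances}

For $0\le h<n$, let $\widehat\bSigma_h^{X,Y}=(n-h)^{-1}\sum_{t=1}^{n-h}\bX_t\otimes\bY_{t+h}$.

\begin{theorem}\label{th.main}
Assume Condition~\ref{con.model} and $\cM_{k_1}^X,\cM_{k_2}^Y<\infty$. Let $\|\bPhi_1\|_0\le k_1$ and $\|\bPhi_2\|_0\le k_2$, with $\sigma_1^2=\langle\bPhi_1,\bSigma_0^X(\bPhi_1)\rangle>0$ and $\sigma_2^2=\langle\bPhi_2,\bSigma_0^Y(\bPhi_2)\rangle>0$. Put $\Delta=\langle\bPhi_1,(\widehat\bSigma_h^{X,Y}-\bSigma_h^{X,Y})(\bPhi_2)\rangle$. For every $\eta>0$,
\begin{equation}\label{eq.main}
P\left\{|\Delta|>18\alpha^2(\cM_{k_1}^X\cM_{k_2}^Y)^{1/2}\sigma_1\sigma_2\,\eta\right\}
\le2\exp\{-(n-h)\min(\eta^2,\eta)\}.
\end{equation}
In particular, with $c=(18\alpha^2)^{-2}$,
\begin{equation}\label{eq.auto}
P\left\{\frac{|\langle\bPhi_1,(\widehat\bSigma_0^X-\bSigma_0^X)(\bPhi_1)\rangle|}{\sigma_1^2}>\cM_{k_1}^X\eta\right\}
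\le2\exp\{-cn\min(\eta^2,\eta)\},
\end{equation}
\begin{equation}\label{eq.cross}
P\left\{\frac{|\Delta|}{\sigma_1^2+\sigma_2^2}>\big(\cM_{k_1}^X+\cM_{k_2}^Y+\cM_{k_1,k_2}^{X,Y}\big)\eta\right\}
\le2\exp\Big\{-\frac{cn}{h+1}\min(\eta^2,\eta)\Big\}.
\end{equation}
\end{theorem}

Inequalities (\ref{eq.auto}) and (\ref{eq.cross}) are the two assertions of Theorem~1 of FGQ, where $h$ is fixed and the proof sets $\alpha=1$. The bound (\ref{eq.main}) involves no cross-spectral measure, so their Condition~2 is not used. Taking $\eH_2=\eR$ gives the mixed functional/scalar inequality.

\begin{remark}\label{rm.scores}
The proof in FGQ treats the Karhunen--Lo\`eve scores of an innovation as independent, whereas their Definition~3 makes them only uncorrelated. For example, let $\phi_1,\phi_2$ be orthonormal and let $\varepsilon$ be uniform on $\{\pm\phi_1,\pm2\phi_2\}$. The definition holds with $\alpha^2=2$, because $(\cosh y_1+\cosh y_2)/2\le e^{(y_1^2+y_2^2)/2}$. Yet exactly one of the two scores is nonzero at each outcome, so they are dependent. Theorem~\ref{th.main} covers such innovations.
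\end{remark}

\begin{remark}\label{rm.joint}
FGQ do not state how the two innovation sequences are related. Their proof applies (\ref{eq.auto}) to the stacked series $(\bX_t,\bY_t)$, and so takes it to be a sub-Gaussian functional linear process. This is the case $\widetilde\bvar_s=\bvar_s$ of Condition~\ref{con.model}, which also permits any other dependence within a pair. Some joint assumption is necessary. Let $\delta$ and $\delta_t$, $t\in\eZ$, be independent symmetric signs, let $\phi$ be a continuous function of unit norm, and put $X_t=\delta_t\phi$, $Y_t=\delta\delta_t\phi$. Each series is i.i.d.\ and sub-Gaussian, the pair is stationary, and all cross-covariances vanish. But $\langle\phi,\widehat\Sigma_0^{X,Y}(\phi)\rangle=\delta$ for every $n$, so no concentration occurs.
\end{remark}

The same argument controls the $(j,k)$ entry of the estimation error in Hilbert--Schmidt norm. Write $\omega_j^X=\eE\|X_{tj}\|^2$ and $\omega_k^Y=\eE\|Y_{tk}\|^2$.

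\begin{theorem}\label{th.hs}
Assume Condition~\ref{con.model} and $\cM_1^X,\cM_1^Y<\infty$. For all $j,k$ and $\eta>0$,
\[
P\left\{\|\widehat\Sigma_{h,jk}^{X,Y}-\Sigma_{h,jk}^{X,Y}\|_{\cS}
>18\alpha^2(\cM_1^X\cM_1^Y\omega_j^X\omega_k^Y)^{1/2}\eta\right\}
\le2\exp\{-(n-h)\min(\eta^2,\eta)\}.
\]
\end{theorem}

\begin{remark}
If $n-h\ge2\log(pd)>0$, take $\eta=\{2\log(pd)/(n-h)\}^{1/2}$. A union bound then controls all $pd$ entries with probability at least $1-2/(pd)$. After bounding geometric means by sums, these statements give Theorem~2 of FGQ.
\end{remark}

\section{Discussion}\label{sec.discuss}

The proof is short because it aims at less than a general Hanson--Wright inequality. The sample length takes the place of a squared Frobenius norm, and stationarity takes care of the diagonal. Nothing is lost for the theorem of FGQ, whose bounds are expressed through exactly these quantities. Their later results combine the concentration bounds with eigenfunction perturbation and lasso arguments, which we have not revisited. It would be useful to have an equally short treatment of heavier tails, for which the Gaussian integration in Lemma~\ref{lm.members} is unavailable.

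\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs of the results in Section~\ref{sec.theory}}

The theorems are proved in Appendix~\ref{ap.theorems}, using two elementary lemmas from Appendix~\ref{ap.lemmas}. Let $m=n-h$. Call a random vector $W\in\eR^k$ \emph{$1$-sub-Gaussian} if $\eE e^{x\cdot W}\le e^{|x|^2/2}$ for all $x\in\eR^k$. Let $\cK$ be the set of real random variables $\xi$ such that
\[
\eE e^{\lambda\xi}\le e^{m\lambda^2}\quad\text{for all }|\lambda|\le1,
\]
and write $\kappa\cK=\{\kappa\xi:\xi\in\cK\}$.

\subsection{Proofs of theorems}\label{ap.theorems}

\paragraph{Proof of Theorem~\ref{th.main}}
We show that
\begin{equation}\label{eq.claim}
m\Delta\in9\alpha^2(\cM_{k_1}^X\cM_{k_2}^Y)^{1/2}\sigma_1\sigma_2\,\cK.
\end{equation}
Rescale the directions to $\bPsi_1=\bPhi_1/\{\alpha\sigma_1(\cM_{k_1}^X)^{1/2}\}$ and $\bPsi_2=\bPhi_2/\{\alpha\sigma_2(\cM_{k_2}^Y)^{1/2}\}$. Let $U,V\in\eR^m$ have coordinates $U_t=\langle\bPsi_1,\bX_t\rangle$ and $V_t=\langle\bPsi_2,\bY_{t+h}\rangle$. Then (\ref{eq.claim}) says that $U\cdot V-\eE(U\cdot V)\in9\cK$.

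The contributions of time $s$ are the vectors $u_s,v_s\in\eR^m$ with coordinates
\[
u_{ts}=\langle\bPsi_1,\bA_{t-s}(\bvar_s)\rangle,\qquad
v_{ts}=\langle\bPsi_2,\bB_{t+h-s}(\widetilde\bvar_s)\rangle.
\]
The pairs $(u_s,v_s)$ are independent and centered, and $U=\sum_su_s$, $V=\sum_sv_s$ in mean square. For finite $I\subset\eZ$, write $U_I=\sum_{s\in I}u_s$ and $V_I=\sum_{s\in I}v_s$.

\medskip\noindent{\it Step 1: sub-Gaussian bounds.}
The series $\langle\bPsi_1,\bX_t\rangle$ has spectral density $f(\theta)=\langle\bPsi_1,\bbf_\theta^X(\bPsi_1)\rangle$, and $2\pi\alpha^2f\le1$ almost everywhere by the definition of $\cM_{k_1}^X$. Hence, for $x\in\eR^m$,
\begin{equation}\label{eq.toeplitz}
\alpha^2\sum_{s\in\eZ}\var(x\cdot u_s)=\alpha^2\var(x\cdot U)
=\alpha^2\int_{-\pi}^{\pi}\Big|\sum_{t=1}^mx_te^{it\theta}\Big|^2f(\theta)\,d\theta\le|x|^2.
\end{equation}
Each $x\cdot u_s$ is a continuous linear functional of $\bvar_s$. Condition~\ref{con.model}(ii), independence and (\ref{eq.toeplitz}) therefore show that every $U_I$ is $1$-sub-Gaussian.

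The variance of $u_{ts}$ depends only on $t-s$, so we may write $\alpha^2\var(u_{ts})=a_{t-s}^2$ with $a_l\ge0$. By Condition~\ref{con.model}(ii), $u_{ts}$ is $a_{t-s}$ times a $1$-sub-Gaussian variable. Taking $x=(1,0,\dots,0)$ in (\ref{eq.toeplitz}) gives $\sum_la_l^2\le1$. The same statements hold for $V_I$ and $v_{ts}$, with numbers $b_l$ in place of $a_l$.

\medskip\noindent{\it Step 2: averaging.}
Fix a finite $S\subset\eZ$ and expand $U_S\cdot V_S=\sum_{s,s'\in S}u_s\cdot v_{s'}$. A term with $s\ne s'$ has mean zero, and it occurs in $U_I\cdot V_{S\setminus I}$ for exactly a quarter of the subsets $I\subseteq S$. The terms with $s=s'$ occur in none of these products, and we group their coordinates by the lag $l=t-s$. This gives
\begin{equation}\label{eq.identity}
U_S\cdot V_S-\eE(U_S\cdot V_S)=\frac{4}{2^{|S|}}\sum_{I\subseteq S}U_I\cdot V_{S\setminus I}+\sum_{l}D_l,
\end{equation}
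where
\[
D_l=\sum_{1\le t\le m,\ t-l\in S}\big\{u_{t,t-l}v_{t,t-l}-\eE(u_{t,t-l}v_{t,t-l})\big\}
\]
vanishes for all but finitely many $l$.

The vectors $U_I$ and $V_{S\setminus I}$ are independent, so $U_I\cdot V_{S\setminus I}\in\sqrt2\,\cK$ by Lemma~\ref{lm.members}(i). The terms of $D_l$ come from distinct innovation times, so $D_l\in3a_lb_l\cK$ by Lemma~\ref{lm.members}(ii). By the Cauchy--Schwarz inequality, $4\sqrt2+3\sum_la_lb_l\le4\sqrt2+3<9$. Lemma~\ref{lm.convex}(i) now places (\ref{eq.identity}) in $9\cK$.

Take $S=\{-N,\dots,N\}$ and let $N\to\infty$. Since $U_S\to U$ and $V_S\to V$ in mean square, the left side of (\ref{eq.identity}) tends to $U\cdot V-\eE(U\cdot V)$ in $L_1$. As $\cK$ is closed, (\ref{eq.claim}) follows.

\medskip\noindent{\it Step 3: tails.}
Lemma~\ref{lm.convex}(ii) turns (\ref{eq.claim}) into (\ref{eq.main}). Replace $\eta$ there by $\eta/(18\alpha^2)$, which leaves an exponent of at least $cm\min(\eta^2,\eta)$ in absolute value. The choice $\bY=\bX$, $\bPhi_2=\bPhi_1$, $k_2=k_1$, $h=0$ gives (\ref{eq.auto}). For (\ref{eq.cross}), use $m\ge n/(h+1)$ and
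$(\cM_{k_1}^X\cM_{k_2}^Y)^{1/2}\sigma_1\sigma_2\le(\cM_{k_1}^X+\cM_{k_2}^Y)(\sigma_1^2+\sigma_2^2)$. $\square$

\paragraph{Proof of Theorem~\ref{th.hs}}
We weight by eigenvalues as \cite{guo2020} do, but work with $\cosh$ instead of individual moments. Put $R=\widehat\Sigma_{h,jk}^{X,Y}-\Sigma_{h,jk}^{X,Y}$ and $\kappa=9\alpha^2(\cM_1^X\cM_1^Y)^{1/2}$. We may assume $\omega_j^X\omega_k^Y>0$, since otherwise $R=0$. Let $(\mu_q,\psi_q)$ and $(\nu_r,\phi_r)$ be the orthonormal eigenpairs of $\Sigma_{0,jj}^X$ and $\Sigma_{0,kk}^Y$ with positive eigenvalues. Almost surely, $X_{tj}$ and $Y_{tk}$ lie in the closed spans of the respective eigenvectors, so $\|R\|_{\cS}^2=\sum_{q,r}\langle\psi_q,R(\phi_r)\rangle^2$.

Apply (\ref{eq.claim}) to the directions with the single nonzero components $\psi_q$ in position $j$ and $\phi_r$ in position $k$. It gives $\xi_{qr}=m\langle\psi_q,R(\phi_r)\rangle/\{\kappa(\mu_q\nu_r)^{1/2}\}\in\cK$. The variable $\xi=m\|R\|_{\cS}/\{\kappa(\omega_j^X\omega_k^Y)^{1/2}\}$ satisfies $\xi^2=\sum_{q,r}w_{qr}\xi_{qr}^2$, where the weights $w_{qr}=\mu_q\nu_r/(\omega_j^X\omega_k^Y)$ sum to one. The map $y\mapsto\cosh(\lambda\sqrt y)$ is convex on $[0,\infty)$, being a power series with nonnegative coefficients. Thus, for $|\lambda|\le1$,
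\[
\eE\cosh(\lambda\xi)\le\sum_{q,r}w_{qr}\,\eE\cosh(\lambda\xi_{qr})\le e^{m\lambda^2},
\]
and Lemma~\ref{lm.convex}(ii) applies. $\square$

\subsection{Two elementary lemmas and their proofs}\label{ap.lemmas}

\begin{lemma}\label{lm.convex}
(i) The set $\cK$ is convex, contains $0$, and is closed under $L_1$ limits. In particular, a finite sum of variables $\xi_i\in\kappa_i\cK$, $\kappa_i\ge0$, lies in $\kappa\cK$ whenever $\sum_i\kappa_i\le\kappa$.

(ii) If $\eE\cosh(\lambda\xi)\le e^{m\lambda^2}$ for $0\le\lambda\le1$, as is the case for $\xi\in\cK$, then $P(|\xi|>2m\eta)\le2\exp\{-m\min(\eta^2,\eta)\}$ for all $\eta>0$.
\end{lemma}
{\bf Proof.} (i) Convexity follows from that of the exponential function. Closedness follows from Fatou's lemma along an almost surely convergent subsequence.

(ii) Since $e^{|y|}\le2\cosh y$, Markov's inequality bounds the probability by $2e^{m\lambda^2-2m\eta\lambda}$. Take $\lambda=\min(\eta,1)$. $\square$

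\begin{lemma}\label{lm.members}
(i) If $W,W'\in\eR^m$ are independent and $1$-sub-Gaussian, then $W\cdot W'\in\sqrt2\,\cK$.

(ii) Consider at most $m$ independent pairs $(\zeta_t,\zeta_t')$ of $1$-sub-Gaussian scalars, with arbitrary dependence within a pair. Then $\sum_t\{\zeta_t\zeta_t'-\eE(\zeta_t\zeta_t')\}\in3\cK$.
\end{lemma}
{\bf Proof.} Let $W\in\eR^k$ be $1$-sub-Gaussian and let $g\sim N(0,I_k)$ be independent of it. Integrating in the two possible orders gives, for $0\le\tau<1$,
\begin{equation}\label{eq.gauss}
\eE e^{\tau|W|^2/2}=\eE e^{\sqrt\tau\,g\cdot W}\le\eE e^{\tau|g|^2/2}=(1-\tau)^{-k/2}.
\end{equation}
Fix $|\lambda|\le1$.

(i) Condition on $W$, and then use (\ref{eq.gauss}) and $(1-z)^{-1/2}\le e^z$ for $0\le z\le1/2$:
\[
\eE e^{\lambda W\cdot W'/\sqrt2}\le\eE e^{\lambda^2|W|^2/4}\le(1-\lambda^2/2)^{-m/2}\le e^{m\lambda^2}.
\]

(ii) Put $Z=\zeta_t\zeta_t'/3$. Since $|Z|\le(\zeta_t^2+\zeta_t'^2)/6$, the Cauchy--Schwarz inequality and (\ref{eq.gauss}) with $k=1$, $\tau=2/3$ give $\eE e^{|Z|}\le\sqrt3<2$. Comparing power series gives $e^{\lambda Z}\le1+\lambda Z+\lambda^2(e^{|Z|}-1)$. Hence
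\[
\eE e^{\lambda Z}\le1+\lambda\eE Z+\lambda^2\le e^{\lambda\eE Z+\lambda^2}.
\]
Multiplying these bounds over $t$ completes the proof. $\square$

\end{document}
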